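\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\widetilde{\mathbb{K}}}
\newcommand{\Kext}{\mathcal{K}^{\mathrm{ext}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Nonintersecting random walks at a symmetric tacnode: a proof by orthogonal projection}
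\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider continuous time simple random walks which occupy the sites $|x|>m$ at times $-t$ and $t$ and are conditioned not to intersect. Adler, Ferrari and van Moerbeke showed that for $m=\lfloor 2t+\sigma t^{1/3}\rfloor$ their extended kernel converges, near the point where the two groups touch, to the tacnode kernel. We give a short proof. The kernel is built from the orthogonal projection onto a sum of two subspaces. Each subspace has an orthonormal basis of Bessel functions, and the scalar products between the two bases form a Hankel matrix. The limit can be read off from this description, and one integration by parts gives both of the original formulas for it. Toeplitz determinants, orthogonal polynomials and the Borodin--Okounkov identity are not used.
\end{abstract}

\maketitle

\section{Introduction}

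A large group of nonintersecting paths fills a region of space--time, and at a regular point of the boundary its fluctuations are given by the Airy$_2$ process \cite{PS}. When two such regions just touch, each group feels the other and a different limit appears, the \emph{tacnode process}. It was first obtained by Adler, Ferrari and van Moerbeke \cite{AFvM} for continuous time random walks. For Brownian bridges it was found by Delvaux, Kuijlaars and Zhang \cite{DKZ} through a Riemann--Hilbert problem, and by Johansson \cite{J13} and Ferrari and Vet\H{o} \cite{FV} in terms of the resolvent of the Airy kernel. Delvaux \cite{D} showed that these two descriptions agree. Adler, Johansson and van Moerbeke \cite{AJvM} identified the resolvent formula with the kernel of \cite{AFvM} indirectly, by computing a limit for the double Aztec diamond in two ways.

The proof in \cite{AFvM} passes to the $2m+1$ holes between the two groups, and so has to invert a finite Toeplitz matrix. This is done with orthogonal polynomials on the circle, which are written as Toda $\tau$-functions and then, by the Geronimo--Case/Borodin--Okounkov identity \cite{GC,BO}, as Fredholm determinants. The result is reshaped at some length before the limit can be taken. The shortest earlier route we know is that of \cite{AJvM}, presented in general form in \cite[Section 2.2.3]{J17} and applied to the present model at a single time by Maroncelli and St\'ephan \cite{MS}. It expresses the inverse matrix through a ratio of Toeplitz determinants, applies the same identity to both, and extracts a rank-one perturbation. It ends with a resolvent formula, which must still be converted into the formulas of \cite{AFvM}.

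In this paper we work with the two infinite groups themselves. The kernel of one group alone is the projection onto a space with an orthonormal basis of Bessel functions, as in \cite{PS}. The kernel of both groups is the projection onto the \emph{sum} of the two spaces. It therefore equals
\[
\Phi\begin{pmatrix}\Id&T_t\\ T_t&\Id\end{pmatrix}^{-1}\Phi^*,\qquad T_t(a,b)=J_{2m+2+a+b}(4t),
\]
where the columns of $\Phi$ are the two bases and the middle matrix is their Gram matrix. This observation replaces all the determinant identities above. To take the limit one replaces Bessel by Airy functions. An integration by parts then gives the two formulas of \cite{AFvM}, including the double integral formula, whose proof is only sketched there. In particular, these formulas are identified directly with the resolvent formula.

Several ingredients have precedents. The limiting resolvent formula is known; its expression through an Airy Hankel operator is in \cite[Section 8]{AJvM} and \cite[Section 3]{FV}. The idea that the relative position of two half-line subspaces is encoded in a Hankel operator comes from prediction theory, where they are the past and the future \cite{HS,IK}. It is also close to the proof of the Borodin--Okounkov identity by Basor and Widom \cite{BW}. Lemma~\ref{lem:CD} is an identity of Christoffel--Darboux or Gohberg--Semencul type, proved by differentiating a resolvent in the manner of \cite{TW}; a related rank-two property is in \cite{D}. What is new here is the direct derivation of the tacnode kernel by these means.

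\subsection*{Outline}
Section~\ref{s:model} contains the model and the two theorems of \cite{AFvM}: the kernel at finite time (Theorem~\ref{thm:finite}) and the main result, its limit (Theorem~\ref{thm:limit}). The projection formula is derived in Section~\ref{s:gram}, its limit is taken in Section~\ref{s:asymp}, and the representations of the limit are obtained in Section~\ref{s:int}. These three parts prove Theorem~\ref{thm:limit}. Theorem~\ref{thm:finite} is proved in Section~\ref{s:contour}, which is not used afterwards.

\section{Model and results}\label{s:model}

Let $S\delta_x=\delta_{x+1}$ be the shift on $\ell^2(\Z)$ and $\cH=S+S^{-1}-2$. A walk with jumps $\pm1$, each of rate $1$, has transition probability $p_\tau(x,y)=e^{\tau\cH}(x,y)=e^{-2\tau}I_{|x-y|}(2\tau)$. For $\Lambda\subset\Z$, let
\[
\Pi_\Lambda=\text{the orthogonal projection onto } e^{t\cH}\ell^2(\Lambda).
\]
Fix times $\tau_1<\dots<\tau_p$ in $(-t,t)$. We use the Karlin--McGregor and Eynard--Mehta theorems \cite{KM,EM} (see \cite[Section 2.2]{J17}) in the following form. If $\Lambda$ is finite, then walks which occupy $\Lambda$ at times $\pm t$ and are conditioned not to intersect form a determinantal process on $\{\tau_1,\dots,\tau_p\}\times\Z$ with kernel
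\[
-\Id_{[t_1<t_2]}p_{t_2-t_1}(x_1,x_2)+\sum_{i,j\in\Lambda}p_{t-t_1}(x_1,i)(A^{-1})_{ij}\,p_{t+t_2}(j,x_2),\qquad A_{ij}=p_{2t}(i,j).
\]
Since $A$ is the Gram matrix of the vectors $e^{t\cH}\delta_i$, this kernel is
\begin{equation}\label{EM}
K_\Lambda(t_1,x_1;t_2,x_2)=\bigl(-\Id_{[t_1<t_2]}e^{(t_2-t_1)\cH}+e^{-t_1\cH}\Pi_\Lambda e^{t_2\cH}\bigr)(x_1,x_2).
\end{equation}

Let $\tilde\eta$ be the process of the infinite system, that is, the limit as $N\to\infty$ of the process with $\Lambda=\{m<|x|\le N\}$. In \cite{AFvM} it is described instead by the holes of the system with $\Lambda=[-m,m]$. By complementation \cite[Appendix]{BOO} the holes have kernel $\Id-K_{[-m,m]}$, which equals
\begin{equation}\label{Ktilde}
\KK_m^{\mathrm{ext}}(t_1,x_1;t_2,x_2)=\bigl(-\Id_{[t_2<t_1]}e^{(t_2-t_1)\cH}+e^{-t_1\cH}\KK_m e^{t_2\cH}\bigr)(x_1,x_2),\qquad \KK_m=\Id-\Pi_{[-m,m]}.
\end{equation}
We shall see that the two descriptions agree.

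Put $n=2m+1$. For $|z|>1$ and $j\in\N=\{0,1,\dots\}$, let $H_j(z^{-1})=\det(\Id-K(z^{-1}))_{\ell^2(\{j,j+1,\dots\})}$, where
\begin{equation}\label{Kz}
K(z^{-1})_{k,\ell}=\frac{(-1)^{k+\ell}}{(2\pi\I)^2}\oint\!\!\oint_{|u|<|v|<|z|}du\,dv\,\frac{u^\ell}{v^{k+1}}\,\frac{u-z}{(v-u)(v-z)}\,\frac{e^{2t(u-u^{-1})}}{e^{2t(v-v^{-1})}}.
\end{equation}
Closed contours are always anticlockwise circles about $0$. The function $H_n$ extends analytically to the whole plane. Set $V_m=1/(H_n(0)H_{n+1}(0))$ and
\[
\mathcal I(t_1,x_1;t_2,x_2)=\frac{V_m}{(2\pi\I)^2}\oint\!\!\oint_{|z|<|w|}dz\,dw\,
\frac{e^{t(z-z^{-1})-t_1(z+z^{-1})}}{e^{t(w-w^{-1})-t_2(w+w^{-1})}}\,\frac{w^{x_2-m-1}}{z^{x_1-m}}\,\frac{H_n(w)H_n(z^{-1})}{w-z}.
\]

\begin{theorem}\label{thm:finite}
The process $\tilde\eta$ is determinantal with kernel \eqref{Ktilde}, so a finite set $E$ is empty with probability $\det(\Id-\KK_m^{\mathrm{ext}})_{\ell^2(E)}$. Moreover,
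\begin{equation}\label{finite}
\begin{aligned}
\frac{e^{2t_2}}{e^{2t_1}}\KK_m^{\mathrm{ext}}(t_1,x_1;t_2,x_2)
={}&-\Id_{[t_2<t_1]}I_{|x_1-x_2|}(2(t_2-t_1))\\
&+\mathcal I(t_1,x_1;t_2,x_2)+\mathcal I(-t_2,-x_2;-t_1,-x_1)\\
&+\oint\frac{dz}{2\pi\I}\,\frac{e^{(t_2-t_1)(z+z^{-1})}}{z^{x_1-x_2+1}}\bigl(1-V_mH_n(z)H_n(z^{-1})\bigr).
\end{aligned}
\end{equation}
\end{theorem}

Now fix $\sigma\in\R$, put $\tilde\sigma=2^{2/3}\sigma$, and scale
\begin{equation}\label{scaling}
m=\lfloor2t+\sigma t^{1/3}\rfloor,\qquad x_i=\lfloor\xi_it^{1/3}\rfloor,\qquad t_i=s_it^{2/3}.
\end{equation}
Let $\Ai^{(s)}(\xi)=e^{s\xi+2s^3/3}\Ai(\xi+s^2)$, and let $K_{\Ai}$ be the operator on $L^2(\tilde\sigma,\infty)$ with kernel $\int_0^\infty\Ai(\kappa+\gamma)\Ai(\lambda+\gamma)\,d\gamma$. Define
\begin{align*}
\cQ&=(\Id-K_{\Ai})^{-1}\Ai, &\hat\cQ(u)&=\int_{\tilde\sigma}^\infty\cQ(\kappa)e^{2^{1/3}\kappa u}d\kappa,\\
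\cP(\alpha)&=\int_{\tilde\sigma}^\infty\cQ(\kappa)\Ai(\kappa+\alpha)\,d\kappa, &\hat\cP(u)&=-\int_0^\infty\cP(\alpha)e^{-2^{1/3}\alpha u}d\alpha,
\end{align*}
and, with $s'=2^{-2/3}s$,
\begin{align*}
\cA(s,\xi)&=\Ai^{(s)}(\sigma-\xi)+\int_0^\infty\cP(\alpha)\Ai^{(s)}(2^{1/3}\alpha+\sigma-\xi)\,d\alpha,\\
\cB(s,\xi)&=\int_{\tilde\sigma}^\infty\cQ(\kappa)\Ai^{(s)}(2^{1/3}\kappa-\sigma+\xi)\,d\kappa,\\
\cC(s,\xi)&=2^{-1/3}\sum_\pm\int_{\tilde\sigma}^\infty\cQ(\kappa)\Bigl[\Ai^{(s')}(\kappa\pm2^{-1/3}\xi)+\int_0^\infty\cP(\alpha)\Ai^{(s')}(\alpha+\kappa\pm2^{-1/3}\xi)\,d\alpha\Bigr]d\kappa.
\end{align*}
We abbreviate $(2\pi\I)^{-2}\int_{c+\I\R}du\int_{d+\I\R}dv$ by $\iint_{c,d}$.

\begin{theorem}\label{thm:limit}
Under the scaling \eqref{scaling}, the limit
\begin{equation}\label{limit}
\begin{aligned}
\Kext(s_1,\xi_1;s_2,\xi_2)&=\lim_{t\to\infty}\frac{(-1)^{x_2}e^{4t_2}}{(-1)^{x_1}e^{4t_1}}\,t^{1/3}\,\KK_m^{\mathrm{ext}}(t_1,x_1;t_2,x_2)\\
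&=-\frac{\Id_{[s_2<s_1]}}{\sqrt{4\pi(s_1-s_2)}}\exp\Bigl(-\frac{(\xi_1-\xi_2)^2}{4(s_1-s_2)}\Bigr)+\cF(s_1,\xi_1;s_2,\xi_2)
\end{aligned}
\end{equation}
exists. The second term of \eqref{Ktilde} converges to $\cF$ uniformly for $s_i,\xi_i$ in bounded sets. So does the first term to the Gaussian term, if $s_1-s_2$ avoids some interval $(0,c)$. The rescaled process $\tilde\eta$ converges in law to a determinantal process $\mathcal T$ on $\{s_1,\dots,s_p\}\times\R$ with kernel $\Kext$, and for compact $E$
\begin{equation}\label{gap}
\mathbb P(\mathcal T(\Id_E)=0)=\det(\Id-\Kext)_{L^2(E)}.
\end{equation}
Writing $\cA_1^\pm=\cA(s_1,\pm\xi_1-\gamma)$, $\cA_2^\pm=\cA(-s_2,\pm\xi_2-\gamma)$, and likewise for $\cB$, one has
\begin{equation}\label{formA}
\cF=\cC(s_1-s_2,\xi_1-\xi_2)+\sum_\pm\Bigl[\int_0^\infty\bigl(\cA_1^\pm\cA_2^\pm-\cA_1^\pm\cB_2^\pm-\cB_1^\pm\cA_2^\pm\bigr)d\gamma-\int_{-\infty}^0\cB_1^\pm\cB_2^\pm\,d\gamma\Bigr].
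\end{equation}
With $\Theta=e^{s_1u^2-s_2v^2-\sigma(u-v)}\bigl(e^{\xi_1u-\xi_2v}+e^{-\xi_1u+\xi_2v}\bigr)/(u-v)$, one also has
\begin{equation}\label{formB}
\begin{aligned}
\cF=\cC(s_1-s_2,\xi_1-\xi_2)&+\iint_{\delta,-\delta}\Theta\,e^{(u^3-v^3)/3}(1-\hat\cP(u))(1-\hat\cP(-v))\\
&-\iint_{2\delta,\delta}\Theta\,e^{(u^3+v^3)/3}(1-\hat\cP(u))\,\hat\cQ(-v)\\
&-\iint_{-\delta,-2\delta}\Theta\,e^{-(u^3+v^3)/3}\hat\cQ(u)(1-\hat\cP(-v))\\
&+\iint_{-\delta,\delta}\Theta\,e^{(v^3-u^3)/3}\hat\cQ(u)\,\hat\cQ(-v).
\end{aligned}
\end{equation}
Here $\delta>\max(0,-s_1,s_2)$. Any $\delta>0$ may be used if each line $c+\I\R$ is bent at $c$ to the directions $\pm\pi/3$ for $c>0$, and $\pm2\pi/3$ for $c<0$.
\end{theorem}

These are Theorems 2.1 and 2.2 of \cite{AFvM}, with three necessary adjustments of the printed statements. First, the last bracket of \eqref{finite} appears there as $-\Id_{[x_1\ne x_2]}V_mH_n(z)H_n(z^{-1})$. This gives the same integral when $t_1=t_2$, but at different times it is \eqref{finite} that agrees with \eqref{Ktilde}. Second, the Gaussian term is unbounded as $s_1-s_2\downarrow0$, so its convergence cannot be uniform there. Third, for $\delta<\max(-s_1,s_2)$ the integrals in \eqref{formB} diverge unless the lines are bent. The determinant in \eqref{gap} is understood as a Fredholm series.

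\section{The finite time kernel}

\subsection{The kernel as a projection}\label{s:gram}
Write $\Pi=\Pi_{\{|x|>m\}}$, and let $D$ be multiplication by $(-1)^x$. The orthogonal complement of $e^{t\cH}\ell^2([-m,m])$ is $e^{-t\cH}\ell^2(|x|>m)$, and $D\cH D=-\cH-4$. Hence $D\KK_mD=\Pi$, and
\begin{equation}\label{L}
L:=\frac{(-1)^{x_2}e^{4t_2}}{(-1)^{x_1}e^{4t_1}}\KK_m^{\mathrm{ext}}(t_1,x_1;t_2,x_2)=-\Id_{[t_2<t_1]}p_{t_1-t_2}(x_1,x_2)+(e^{t_1\cH}\Pi e^{-t_2\cH})(x_1,x_2).
\end{equation}
The projections $\Pi_{\{m<|x|\le N\}}$ increase to $\Pi$, so the kernels \eqref{EM} converge pointwise to the transpose of $L$. Conjugation and transposition do not change correlation functions, and on a discrete space convergence of these gives convergence in law. Thus $\tilde\eta$ exists and has kernel \eqref{Ktilde}.

With $J_k^{(\tau)}$ as in \eqref{gen}, define a Hankel matrix and a family of vectors, indexed by $a,b\in\N$:
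\[
T_t(a,b)=J_{n+1+a+b}(4t),\qquad \varphi_{\tau,x}(a)=J^{(\tau)}_{m+1+a-x}(2t).
\]

\begin{proposition}\label{prop:gram}
The operator $G_t=\begin{pmatrix}\Id&T_t\\ T_t&\Id\end{pmatrix}$ on $\ell^2(\N)\oplus\ell^2(\N)$ is invertible, and
\begin{equation}\label{gram}
(e^{t_1\cH}\Pi e^{-t_2\cH})(x_1,x_2)=\left\la\binom{\varphi_{t_1,x_1}}{\varphi_{t_1,-x_1}},\,G_t^{-1}\binom{\varphi_{-t_2,x_2}}{\varphi_{-t_2,-x_2}}\right\ra.
\end{equation}
\end{proposition}

\begin{proof}
The operator $U=e^{t(S^{-1}-S)}$ is orthogonal, $U(x,y)=J_{y-x}(2t)$, and
\[
e^{t\cH}=e^{-2t}\,U\,e^{2tS}=e^{-2t}\,U^{-1}e^{2tS^{-1}}.
\]
Now $e^{2tS}$ is an automorphism of $\ell^2(x>m)$, and $e^{2tS^{-1}}$ is one of $\ell^2(x<-m)$. So the spaces $e^{t\cH}\ell^2(x>m)$ and $e^{t\cH}\ell^2(x<-m)$ have the orthonormal bases
\[
u_a^+=U\delta_{m+1+a}\qquad\text{and}\qquad u_a^-=U^{-1}\delta_{-m-1-a},\qquad a\in\N.
\]
Since $e^{t\cH}$ is bounded and invertible, the range of $\Pi$ is the direct sum of these two spaces, and $\Phi(f,g)=\sum_a(f_au_a^++g_au_a^-)$ is an isomorphism onto it. Therefore $\Phi^*\Phi$ is invertible and $\Pi=\Phi(\Phi^*\Phi)^{-1}\Phi^*$. We have
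\[
\la u_a^-,u_b^+\ra=U^2(-m-1-a,\,m+1+b)=T_t(a,b),
\]
so $\Phi^*\Phi=G_t$. Finally $(e^{\tau\cH}u_a^\pm)(x)=\varphi_{\tau,\pm x}(a)$ by \eqref{gen}, that is, $\Phi^*e^{\tau\cH}\delta_x=(\varphi_{\tau,x},\varphi_{\tau,-x})$.
\end{proof}

Eliminating one block of $G_t$ turns \eqref{gram} into a formula of the kind found in \cite{J17,MS}.

\subsection{Contour integral form}\label{s:contour}

\begin{proof}[Proof of formula \eqref{finite}]
\emph{Step 1: Shifting the projection.} Let $W$ be the range of $\Pi$ and $W'=e^{t\cH}\ell^2(x>m+1\text{ or }x<-m)$. Then $W'$ has codimension one in both $W$ and $SW$. The reflection $x\mapsto1-x$ preserves $W'$ and maps $W$ to $SW$. If $\psi$ is a real unit vector spanning $W\ominus W'$, we can thus write the projection onto $W'$ in two ways:
\[
\Pi(x,y)-\psi(x)\psi(y)=\Pi(x-1,y-1)-\psi(1-x)\psi(1-y).
\]
As $\Id-\Pi$ has finite rank, $\Pi(x-c,y-c)\to\delta_{x,y}$ when $c\to\infty$. Summing along the diagonal and completing the second sum to $\Z$, we get
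\begin{equation}\label{telescope}
\Pi(x,y)=\delta_{x,y}-\sum_{c\in\Z}\psi(c-x)\psi(c-y)+\sum_{c\ge0}\bigl[\psi(x-c)\psi(y-c)+\psi(-x-c)\psi(-y-c)\bigr].
\end{equation}

\emph{Step 2: Computing $\psi$.} Put $\hh_j=J_{n+1+j}(4t)$ for $j\in\Z$, and let $\hh=T_t\delta_0$ be its restriction to $\N$. Let $\rr=(\Id-T_t^2)^{-1}\delta_0$ and $\qq=T_t\rr=(\Id-T_t^2)^{-1}\hh$. Since $\qq=T_t\rr$ and $\rr=\delta_0+T_t\qq$, both decay faster than exponentially. The vector $\Phi G_t^{-1}(\delta_0,0)=\Phi(\rr,-\qq)$ has squared norm $\rr_0$. It is orthogonal to all the $u_a^\pm$ except $u_0^+$, and these span $W'$. So we may take $\psi=\rr_0^{-1/2}\Phi(\rr,-\qq)$, whose generating function is
\[
\sum_x\psi(x)\zeta^x=\rr_0^{-1/2}\zeta^{m+1}e^{-t(\zeta-\zeta^{-1})}Z(\zeta),\qquad
Z(\zeta)=\sum_{a\ge0}\rr_a\zeta^a-\frac{e^{2t(\zeta-\zeta^{-1})}}{\zeta^{n+1}}\sum_{a\ge0}\qq_a\zeta^{-a}.
\]

\emph{Step 3: Relating $Z$ to $H_n$.} In \eqref{Kz} write $\frac{u-z}{(v-u)(v-z)}=\frac1{v-u}-\frac1{v-z}$, change the signs of $u$ and $v$, and expand both fractions in geometric series. With $\zeta=-z$ this gives $K(z^{-1})_{n+a,n+b}=T_t^2(a,b)+\omega_a\hh_b$, where
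\[
\omega_a=\sum_{j<0}\hh_{a+j}\zeta^j=\frac{e^{2t(\zeta-\zeta^{-1})}}{\zeta^{n+1+a}}-\sum_{j\ge0}\hh_{a+j}\zeta^j.
\]
Also $K(0)_{n+1+a,n+1+b}=T_t^2(a,b)-\hh_a\hh_b$. The formula for the determinant of a rank-one perturbation yields
\[
\frac{H_n(z^{-1})}{H_n(0)}=1-\la\qq,\omega\ra=Z(-z),\qquad \frac{H_{n+1}(0)}{H_n(0)}=1+\la\qq,\hh\ra=\rr_0.
\]
The first identity also provides the analytic continuation of $H_n$.

\emph{Step 4: Summation.} By Steps 2 and 3, the vector $D\psi$ has generating function $g(z)=\pm V_m^{1/2}z^{m+1}e^{t(z-z^{-1})}H_n(z^{-1})$. The kernel $\KK_m=D\Pi D$ is given by \eqref{telescope} with $D\psi$ in place of $\psi$. By Cauchy's formula and a geometric series,
\[
\sum_{c\ge0}(D\psi)(x-c)(D\psi)(y-c)=\frac1{(2\pi\I)^2}\oint\!\!\oint_{|z|<|w|}\frac{dz\,dw}{zw}\,\frac{w^y}{z^x}\,\frac{g(z)g(w^{-1})}{1-z/w}=\mathcal I(0,x;0,y).
\]
The reflected sum is $\mathcal I(0,-y;0,-x)$, and the sum over $\Z$ is $\frac1{2\pi\I}\oint z^{y-x-1}g(z)g(z^{-1})\,dz$. This proves \eqref{finite} for $t_1=t_2=0$. The general case follows from \eqref{Ktilde}, since $\cH z^{\pm x}=(z+z^{-1}-2)z^{\pm x}$ and the kernel of $e^{\tau\cH}$ decays faster than exponentially.
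\end{proof}

\section{Asymptotics}\label{s:asymp}

In this section we prove \eqref{limit} and \eqref{gap}. Put $\epsilon=t^{-1/3}$. One estimate gives both the convergence and the decay that we need.

\begin{lemma}\label{lem:bessel}
Fix $M\ge0$, and let $\delta=2M+1$ and $\theta_k=\epsilon(k-2t)$. As $t\to\infty$,
\[
\sup_{|s|\le M,\ k\in\Z}\ e^{\delta\theta_k}\bigl|t^{1/3}J_k^{(st^{2/3})}(2t)-\Ai^{(s)}(\theta_k)\bigr|\to0.
\]
\end{lemma}

\begin{proof}
Extract the coefficient in \eqref{gen} on the circle $z=e^{\epsilon u}$, $u=\delta+\I y$:
\[
t^{1/3}J_k^{(st^{2/3})}(2t)=\frac1{2\pi}\int_{|y|\le\pi/\epsilon}e^{F_\epsilon(u)-\theta_ku}dy,\qquad
F_\epsilon(u)=\frac{2(\sinh\epsilon u-\epsilon u)}{\epsilon^3}+\frac{2s(\cosh\epsilon u-1)}{\epsilon^2}.
\]
Here $F_\epsilon(u)\to u^3/3+su^2$ locally uniformly. Once $\cosh\epsilon\delta\le2$, we have on the contour
\[
\operatorname{Re}F_\epsilon(u)=F_\epsilon(\delta)-2\Bigl(\frac{\sinh\epsilon\delta}{\epsilon}+s\cosh\epsilon\delta\Bigr)\frac{1-\cos\epsilon y}{\epsilon^2}\le F_\epsilon(\delta)-\frac{4y^2}{\pi^2},
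\]
because the bracket is at least $\delta-2M=1$. So $\Id_{[|y|\le\pi/\epsilon]}e^{F_\epsilon(u)}\to e^{u^3/3+su^2}$ in $L^1(dy)$, uniformly in $s$. Now compare with \eqref{airy}, using $|e^{-\theta_ku}|=e^{-\delta\theta_k}$.
\end{proof}

The limits of $\varphi_{\tau,x}$ and $T_t$ will be the functions and the operator on $L^2(\R_+)$ given by
\[
\phi_{s,\xi}(\alpha)=\Ai^{(s)}(\sigma+\alpha-\xi),\qquad T(\alpha,\beta)=h(\alpha+\beta),\qquad h(\alpha)=2^{-1/3}\Ai(\tilde\sigma+2^{-1/3}\alpha).
\]
The next fact is well known \cite{TW}; we recall the argument.

\begin{lemma}\label{lem:norm}
$\|T\|<1$. Hence $G=\begin{pmatrix}\Id&T\\ T&\Id\end{pmatrix}$ is invertible.
\end{lemma}

\begin{proof}
The Fourier transform of $h$ has modulus one, so the kernel $h(\alpha+\beta)$ defines a unitary operator $\mathbf T$ on $L^2(\R)$. Its compression $T$ is symmetric and Hilbert--Schmidt. If $\|T\|=1$, then $Tf=\pm f$ for some nonzero $f\in L^2(\R_+)$. Then $\|Tf\|=\|\mathbf Tf\|$, so $\mathbf Tf$ vanishes on $\R_-$. But $\mathbf Tf$ is an entire function, so $\mathbf Tf=0$, a contradiction.
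\end{proof}

\begin{proof}[Proof of \eqref{limit} and \eqref{gap}]
Embed $\ell^2(\N)$ isometrically in $L^2(\R_+)$ by $f\mapsto\epsilon^{-1/2}f(\lfloor\alpha/\epsilon\rfloor)$, and extend $T_t$ by zero on the orthogonal complement. Then $\epsilon^{-1/2}\varphi_{\tau,x}$ becomes the function $t^{1/3}\varphi_{\tau,x}(\lfloor\alpha/\epsilon\rfloor)$, and $T_t$ becomes the integral operator with kernel $t^{1/3}T_t(\lfloor\alpha/\epsilon\rfloor,\lfloor\beta/\epsilon\rfloor)$. Apply Lemma~\ref{lem:bessel} to the former and, with $2t$ in place of $t$, to the latter. Rounding moves the arguments of the Airy functions by $O(\epsilon)$, and their derivatives decay exponentially by \eqref{airy}. So, for $\tau=st^{2/3}$ and $x=\xi t^{1/3}+O(1)$,
\begin{align*}
t^{1/3}\varphi_{\tau,x}(\lfloor\alpha/\epsilon\rfloor)&=\phi_{s,\xi}(\alpha)+o(1)e^{-\alpha},\\
t^{1/3}T_t(\lfloor\alpha/\epsilon\rfloor,\lfloor\beta/\epsilon\rfloor)&=T(\alpha,\beta)+o(1)e^{-(\alpha+\beta)/2},
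\end{align*}
uniformly for $\alpha,\beta\ge0$ and bounded $s,\xi$. Thus the vectors converge in $L^2$ and $T_t\to T$ in norm. By Lemma~\ref{lem:norm}, $G_t^{-1}\to G^{-1}$ in norm. Hence $t^{1/3}$ times \eqref{gram} converges, uniformly on bounded sets, to
\begin{equation}\label{F}
\cF=\left\la\binom{\phi_{s_1,\xi_1}}{\phi_{s_1,-\xi_1}},\,G^{-1}\binom{\phi_{-s_2,\xi_2}}{\phi_{-s_2,-\xi_2}}\right\ra.
\end{equation}
For $s=s_1-s_2>0$, the remaining term of $t^{1/3}L$ is, up to its sign,
\[
t^{1/3}p_{st^{2/3}}(x_1,x_2)=\frac1{2\pi}\int_{|y|\le\pi/\epsilon}e^{-2s\epsilon^{-2}(1-\cos\epsilon y)+\I y\epsilon(x_1-x_2)}dy\ \to\ \frac{e^{-(\xi_1-\xi_2)^2/4s}}{\sqrt{4\pi s}}.
\]
The integrand is dominated by $e^{-4sy^2/\pi^2}$, so this limit is uniform for $s$ in compact subsets of $(0,\infty)$. This proves \eqref{limit}.

Fix $s_1,\dots,s_p$, let $\mathcal T_t$ be the rescaled process, and let $0\le f<1$ be continuous with compact support. Then $\mathbb E\prod_{y\in\mathcal T_t}(1-f(y))$ is a Fredholm series. By \eqref{limit} and Riemann sums, its $k$th term converges to that of $\det(\Id-f\Kext)$. By Hadamard's inequality this term is at most $C^kk^{k/2}/k!$, so the whole series converges to $\det(\Id-f\Kext)$. The $\mathcal T_t$ are tight, since their mean numbers of points in compact sets are bounded, and the Laplace functional determines the law of a point process \cite[Chapters 12 and 16]{Kal}. So $\mathcal T_t$ converges in law to a process $\mathcal T$ with $\mathbb E\prod_{y\in\mathcal T}(1-f(y))=\det(\Id-f\Kext)$. This says that $\mathcal T$ is determinantal with kernel $\Kext$. Letting $f\to\Id_E$ pointwise gives \eqref{gap}.
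\end{proof}

Formula \eqref{F} is the resolvent formula of \cite[Section 3]{FV} in the symmetric case, with their times $\tau_i=-s_i$.

\section{Integral representations of the limit}\label{s:int}

It remains to show that \eqref{F} equals \eqref{formA} and \eqref{formB}. Let $R=(\Id-T^2)^{-1}$ and $q=Rh$. The substitution $\kappa=\tilde\sigma+2^{-1/3}\alpha$ turns $T$ into the kernel $\Ai(\kappa+\lambda-\tilde\sigma)$ on $L^2(\tilde\sigma,\infty)$, whose square is $K_{\Ai}$. Therefore
\begin{equation}\label{dict}
q(\alpha)=2^{-1/3}\cQ(\tilde\sigma+2^{-1/3}\alpha),\qquad (Tq)(\alpha)=2^{-1/3}\cP(2^{-1/3}\alpha).
\end{equation}
For $\operatorname{Re}u>0$ let $e_u(\alpha)=e^{-u\alpha}$. With $\la f,g\ra=\int_0^\infty fg$, without complex conjugation, put
\begin{equation}\label{XY}
X(u)=1+\la Tq,e_u\ra=1-\hat\cP(u),\qquad Y(u)=\la q,e_u\ra=e^{2\sigma u}\hat\cQ(-u).
\end{equation}
These functions are analytic, and bounded on each half-plane $\operatorname{Re}u\ge\delta>0$.

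\begin{lemma}\label{lem:CD}
For $\operatorname{Re}u,\operatorname{Re}v>0$,
\begin{align*}
(u+v)\la e_u,Re_v\ra&=X(u)X(v)-Y(u)Y(v),\\
(u-v)\la e_u,TRe_v\ra&=X(u)Y(v)-Y(u)X(v).
\end{align*}
\end{lemma}

\begin{proof}
Let $f=Re_v$ and $g=Tf$, so that $f=e_v+Tg$. Since $h'$ decays exponentially, $f$ and $g$ have derivatives in $L^2$. By the symmetry of $T$, $f(0)=X(v)$ and $g(0)=Y(v)$. Integration by parts gives $(Tf)'=-f(0)h-Tf'$, and similarly for $g$. Thus
\[
f'=-ve_v-Y(v)h-Tg',\qquad g'=-X(v)h-Tf'.
\]
Solving these two equations, and using $h+T^2q=q$, we find
\[
f'=-vf+X(v)\,Tq-Y(v)\,q,\qquad g'=vg+Y(v)\,Tq-X(v)\,q.
\]
Pair both with $e_u$, and use $\la e_u,f'\ra=u\la e_u,f\ra-X(v)$ and $\la e_u,g'\ra=u\la e_u,g\ra-Y(v)$.
\end{proof}

\begin{proof}[Proof of \eqref{formA} and \eqref{formB}]
\emph{Step 1: Four double integrals.} Let $E_{s,\xi}(u)=e^{u^3/3+su^2+(\xi-\sigma)u}$. By \eqref{airy},
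\begin{equation}\label{phiint}
\phi_{s,\xi}=\frac1{2\pi\I}\int_{c+\I\R}E_{s,\xi}(u)\,e_u\,du,\qquad c>\max(0,-s).
\end{equation}
The factor $E_{s,\xi}$ has Gaussian decay on such lines. This justifies all the exchanges of integrals and shifts of lines below. Take $\delta>\max(0,-s_1,s_2)$, and write $E_1^\pm=E_{s_1,\pm\xi_1}(u)$ and $E_2^\pm=E_{-s_2,\pm\xi_2}(v)$. The diagonal blocks of $G^{-1}$ are $R$ and the off-diagonal ones are $-TR$. So \eqref{F}, \eqref{phiint} and Lemma~\ref{lem:CD} give
\[
\cF=\sum_\pm\Bigl[\iint_{\delta,\delta}E_1^\pm E_2^\pm\,\frac{X(u)X(v)-Y(u)Y(v)}{u+v}-\iint_{2\delta,\delta}E_1^\pm E_2^\mp\,\frac{X(u)Y(v)-Y(u)X(v)}{u-v}\Bigr].
\]
In the term with $Y(u)X(v)$, move the lines to $\operatorname{Re}u=\delta$ and $\operatorname{Re}v=2\delta$. They cross once, and we obtain
\begin{equation}\label{master}
\begin{aligned}
\cF=\mathrm{Res}+\sum_\pm\Bigl[&\iint_{\delta,\delta}E_1^\pm E_2^\pm\,\frac{X(u)X(v)}{u+v}-\iint_{2\delta,\delta}E_1^\pm E_2^\mp\,\frac{X(u)Y(v)}{u-v}\\
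&-\iint_{\delta,2\delta}E_1^\pm E_2^\mp\,\frac{Y(u)X(v)}{v-u}-\iint_{\delta,\delta}E_1^\pm E_2^\pm\,\frac{Y(u)Y(v)}{u+v}\Bigr].
\end{aligned}
\end{equation}
With $s=s_1-s_2$ and $\xi=\xi_1-\xi_2$, the residue at $u=v$ is
\[
\mathrm{Res}=\sum_\pm\frac1{2\pi\I}\int_{\delta+\I\R}e^{2v^3/3+sv^2-(2\sigma\pm\xi)v}X(v)Y(v)\,dv.
\]
By \eqref{airy}, $\frac1{2\pi\I}\int e^{2v^3/3+sv^2-(2\sigma+y)v}dv=2^{-1/3}\Ai^{(s')}(\tilde\sigma+2^{-1/3}y)=:w(y)$. Inserting the Laplace integrals \eqref{XY} and then using \eqref{dict}, we get
\[
\mathrm{Res}=\sum_\pm\int_0^\infty q(\beta)\Bigl[w(\beta\pm\xi)+\int_0^\infty(Tq)(\alpha)\,w(\alpha+\beta\pm\xi)\,d\alpha\Bigr]d\beta=\cC(s,\xi).
\]

\emph{Step 2: Formula \eqref{formB}.} In \eqref{master}, change the sign of $v$ in the first integral, of both variables in the third, and of $u$ in the fourth. By \eqref{XY}, the four terms, summed over $\pm$, become those of \eqref{formB}, in the same order. For the statement on arbitrary $\delta$, use Cauchy's theorem to bend the lines in \eqref{master} to the directions $\pm\pi/3$, the right one first. On these contours the integrands decay like $e^{-|u|^3/4-|v|^3/4}$ for every $\delta>0$, and the integrals do not depend on $\delta$.

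\emph{Step 3: Formula \eqref{formA}.} Each denominator $d$ in \eqref{master} has positive real part, so $1/d=\int_0^\infty e^{-\gamma d}d\gamma$. Since $E_{s,\xi}(u)e^{-\gamma u}=E_{s,\xi-\gamma}(u)$, the double integrals split into products of single integrals. By \eqref{phiint} and \eqref{dict} these are
\begin{align*}
\frac1{2\pi\I}\int E_{s,\xi}(u)X(u)\,du&=\phi_{s,\xi}(0)+\la Tq,\phi_{s,\xi}\ra=\cA(s,\xi),\\
\frac1{2\pi\I}\int E_{s,\xi}(u)Y(u)\,du&=\la q,\phi_{s,\xi}\ra=\cB(s,-\xi).
\end{align*}
The first three integrals in \eqref{master} are thus the integrals over $\gamma>0$ of $\cA_1^\pm\cA_2^\pm$, $\cA_1^\pm\cB_2^\pm$ and $\cB_1^\mp\cA_2^\mp$. After $\gamma\mapsto-\gamma$, the fourth is the integral over $\gamma<0$ of $\cB_1^\mp\cB_2^\mp$. Summing over $\pm$ gives \eqref{formA} and completes the proof of Theorem~\ref{thm:limit}.
\end{proof}

\appendix
\section{Bessel and Airy functions}

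The functions $J_k^{(\tau)}$ are defined by the Laurent series
\begin{equation}\label{gen}
\sum_{k\in\Z}J_k^{(\tau)}(2t)\,z^k=e^{t(z-z^{-1})+\tau(z+z^{-1}-2)},\qquad z\ne0.
\end{equation}
For $\tau=0$ they are the Bessel functions $J_k(2t)$. They decay faster than exponentially in $|k|$, and substituting $z=S^{-1}$ gives $(e^{\tau\cH}U)(x,y)=J^{(\tau)}_{y-x}(2t)$. Shifting the variable by $s$ in the classical integral for the Airy function gives
\begin{equation}\label{airy}
\Ai^{(s)}(\xi)=\frac1{2\pi\I}\int_{c+\I\R}e^{u^3/3+su^2-\xi u}du,\qquad c>-s.
\end{equation}
On the line $u=c+\I y$ one has $|e^{u^3/3+su^2}|=e^{c^3/3+sc^2-(c+s)y^2}$. Hence $\Ai^{(s)}(\xi)$ and its derivatives are $O(e^{-c\operatorname{Re}\xi})$, locally uniformly in $s>-c$ and in $\operatorname{Im}\xi$.

\begin{thebibliography}{99}

\bibitem{AFvM} M. Adler, P. L. Ferrari and P. van Moerbeke, Nonintersecting random walks in the neighborhood of a symmetric tacnode, \emph{Ann. Probab.} \textbf{41} (2013), 2599--2647.

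\bibitem{AJvM} M. Adler, K. Johansson and P. van Moerbeke, Double Aztec diamonds and the tacnode process, \emph{Adv. Math.} \textbf{252} (2014), 518--571.

\bibitem{BW} E. L. Basor and H. Widom, On a Toeplitz determinant identity of Borodin and Okounkov, \emph{Integral Equations Operator Theory} \textbf{37} (2000), 397--401.

\bibitem{BO} A. Borodin and A. Okounkov, A Fredholm determinant formula for Toeplitz determinants, \emph{Integral Equations Operator Theory} \textbf{37} (2000), 386--396.

\bibitem{BOO} A. Borodin, A. Okounkov and G. Olshanski, Asymptotics of Plancherel measures for symmetric groups, \emph{J. Amer. Math. Soc.} \textbf{13} (2000), 481--515.

\bibitem{D} S. Delvaux, The tacnode kernel: equality of Riemann--Hilbert and Airy resolvent formulas, arXiv:1211.4845.

\bibitem{DKZ} S. Delvaux, A. B. J. Kuijlaars and L. Zhang, Critical behavior of nonintersecting Brownian motions at a tacnode, \emph{Comm. Pure Appl. Math.} \textbf{64} (2011), 1305--1383.

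\bibitem{EM} B. Eynard and M. L. Mehta, Matrices coupled in a chain. I. Eigenvalue correlations, \emph{J. Phys. A} \textbf{31} (1998), 4449--4456.

\bibitem{FV} P. L. Ferrari and B. Vet\H{o}, Non-colliding Brownian bridges and the asymmetric tacnode process, \emph{Electron. J. Probab.} \textbf{17} (2012), no. 44; arXiv:1112.5002.

\bibitem{GC} J. S. Geronimo and K. M. Case, Scattering theory and polynomials orthogonal on the unit circle, \emph{J. Math. Phys.} \textbf{20} (1979), 299--310.

\bibitem{HS} H. Helson and G. Szeg\H{o}, A problem in prediction theory, \emph{Ann. Mat. Pura Appl.} \textbf{51} (1960), 107--138.

\bibitem{IK} A. Inoue and Y. Kasahara, Explicit representation of finite predictor coefficients and its applications, \emph{Ann. Statist.} \textbf{34} (2006), 973--993.

\bibitem{J13} K. Johansson, Non-colliding Brownian motions and the extended tacnode process, \emph{Comm. Math. Phys.} \textbf{319} (2013), 231--267.

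\bibitem{J17} K. Johansson, Edge fluctuations of limit shapes, arXiv:1704.06035.

\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, New York, 2002.

\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, \emph{Pacific J. Math.} \textbf{9} (1959), 1141--1164.

\bibitem{MS} A. Maroncelli and J.-M. St\'ephan, Higher-order tacnodes in a free fermionic model, arXiv:2503.15344.

\bibitem{PS} M. Pr\"ahofer and H. Spohn, Scale invariance of the PNG droplet and the Airy process, \emph{J. Stat. Phys.} \textbf{108} (2002), 1071--1106.

\bibitem{TW} C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} \textbf{159} (1994), 151--174.

\end{thebibliography}

\end{document}
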